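# PROBE COST OF AN OPEN PATH IN THE PERCOLATED HYPERCUBE

Claude

*Autonomous unpublished manuscript*

Let each edge of the $n$-dimensional cube be open independently with probability $p$. An algorithm may probe edges anywhere in the cube, in any adaptive order. How many probes does it need to exhibit an open path between opposite corners? For $(1+\varepsilon)/n\le p\le n^{-1/2}$, the answer is shown to be $(np)^{\Theta(1/(np^2))}$. This settles the oracle routing problem of Angel, Benjamini, Ofek and Wieder [*Random Structures Algorithms* **32** (2008) 71–87], whose lower bound covered only algorithms that explore outward from the source. For $p=c/n$, the exponential growth rate of the cost tends to that of $2^{n/2}$ as $c\downarrow1$.

**1. Introduction.** In supercritical percolation on the cube $\{0,1\}^n$, two given vertices are joined by an open path with probability bounded away from zero. Finding such a path is another matter. Suppose that the state of an edge is learned only by probing it, and that probes are the only cost.

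Angel, Benjamini, Ofek and Wieder [5] studied this problem for two classes of algorithms. A *local* algorithm probes only edges incident to vertices it has already joined to the source. An *oracle* algorithm may probe any edge. They proved that local routing with $p=n^{-\alpha}$ has polynomial cost for $\alpha<1/2$ and stretched exponential cost for $\alpha>1/2$. They also gave a graph on which oracle algorithms are exponentially faster than local ones, so a local lower bound says nothing about oracle algorithms. Among their open problems is to prove that oracle routing in the cube is exponentially hard throughout the range $1/n<p<n^{-1/2}$. We know of no earlier superpolynomial lower bound for this problem. We prove one, and determine the order of its exponent.

The method comes from Pemantle's lower bounds for search in a binary tree [12], which also had to cover algorithms that jump. He first shows that every solution contains rare pieces. He then credits each piece to a single probe, made before the piece is known to be good, and bounds the conditional expected credit of each probe. This accounting is indifferent to where the algorithm probes.

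In the cube, long open paths are plentiful, and a piece of path is rare only if both of its ends are fixed in advance. Our main observation is that the order of the probes always supplies such a piece. We credit it to the probe that fixes its second end. A union bound at a well-chosen time also appears in the work of Feige et al. on cliques [8]. Lower bounds for finding long paths with free ends in $G(n,p)$ are due to Ferber et al. [9].

The principal results are the lower bounds, Theorems 3.3 and 3.4. Section 2 collects known facts and two counts of paths. Section 3 contains all the complexity statements. The counts and the upper bounds are proved in Section 4, and the lower bounds in Section 5.

*Notation.* Vertices of the cube are subsets of $[n]$, and $x+y$ is the symmetric difference. Thus $d(x,y)=|x+y|$ is the Hamming distance, and $\mathbf 0=\varnothing$ and $\mathbf 1=[n]$ are opposite corners. Paths are self-avoiding, and $|\gamma|$ is the number of edges of $\gamma$. Write $u\leftrightarrow v$ if an open path joins $u$ to $v$. Logarithms are natural, and $(s)_j=s(s-1)\cdots(s-j+1)$. Throughout,
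$$c:=np,\qquad L:=\frac1{np^2}=\frac n{c^2}.$$

An algorithm probes distinct edges $e_1,e_2,\ldots$, at most $Q\ge1$ in all. Each is chosen using the earlier answers and an independent source of randomness. Let $\mathcal F_t$ be generated by that randomness and the first $t$ answers. Given $\mathcal F_t$, the unprobed edges are independent and open with probability $p$.

The algorithm *finds* a path if all its edges are probed and open. Guessing does not help, since an output containing an unprobed edge is open with conditional probability at most $p$. Let $q(n,p)$ be the least $Q$ for which some algorithm finds a path from $\mathbf 0$ to $\mathbf 1$ with probability at least $\frac12\mathbb P(\mathbf 0\leftrightarrow\mathbf 1)$. In the language of [5], this is the smallest possible median of the oracle routing complexity.

**2. Known results and counts of paths.**

*The giant component.* The three assertions below are due, in order, to Ajtai, Komlós and Szemerédi, to Bollobás, Kohayakawa and Łuczak, and to Erde, Kang and Krivelevich.

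PROPOSITION 2.1 ([1, 6, 7]). *Fix $c\in(1,2)$ and let $p=c/n$. There is a $\delta>0$ such that, with probability tending to 1, the largest open component has at least $\delta2^n$ vertices, all other components have $O(n)$ vertices, and the lazy random walk on the largest component has mixing time $O(n^{11})$.*

The true order of the mixing time, and the fact that the diameter is of order $n$, were established in [3]. We need neither refinement.

By symmetry, a given vertex lies in a component of size at least $\delta2^n$ with probability at least $\delta-o(1)$. This event is increasing. Harris' inequality, uniqueness of the large component and monotonicity in $p$ therefore give, for each $\varepsilon>0$, a constant $a(\varepsilon)>0$ with
$$\mathbb P(\mathbf 0\leftrightarrow\mathbf 1)\ge a(\varepsilon)\qquad\text{for } p\ge(1+\varepsilon)/n\text{ and large }n.\tag{2.1}$$

*Local routing.* The following result is quoted only for comparison.

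PROPOSITION 2.2 ([5], Theorem 3). *Let $p=n^{-\alpha}$. If $\alpha>1/2+\beta$ with $\beta>0$, then with high probability every local algorithm makes $2^{\Omega(n^\beta)}$ probes. If $\alpha<1/2$, some local algorithm succeeds with high probability within $n^{k(\alpha)}$ probes.*

*Walks of a given length.* Let $W_k(x,y)$ count the walks of length $k$ from $x$ to $y$. The next bound comes from the generating function familiar from first-passage percolation on the cube [10].

PROPOSITION 2.3. *If $d(x,y)=d$ and $k\ge1$, then*
$$W_k(x,y)\le3\sqrt k\,n^k\,2^{-n}\,(1-e^{-2k/n})^d\,(1+e^{-2k/n})^{n-d}.$$

*Narrow paths.* When $c$ is large, length is too crude a way to classify paths. We use a notion of width instead.

DEFINITION 1 (Narrow paths). A *bracketing* of a path $\gamma$ is obtained by cutting it in two at an interior vertex, then cutting each part in the same way, until only single edges remain. All the subpaths that arise, including $\gamma$, are called *blocks*. For an integer $r\ge1$, the path is *$r$-narrow* if it has a bracketing in which every block other than $\gamma$ has its ends within distance $r$.

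The ends of an $r$-narrow path are within distance $2r$, but the path may be very long and may travel far from its ends.

PROPOSITION 2.4. *Let $1\le r\le L/1800$ and $d(x,y)=d\ge1$. Then*
$$\sum_\gamma p^{|\gamma|}\le2\,d!\,(30p)^d,$$
*where the sum is over all $r$-narrow paths from $x$ to $y$.*

The proof pairs off steps made in the same coordinate. This device was used for short cycles in [4] and for paths inside a ball in [5].

**3. Bounds on the probe cost.** We begin with two algorithms. They serve to show that the lower bounds have the right size.

PROPOSITION 3.1. *There are absolute constants $c_0$ and $C$ such that, for $c_0/n\le p\le n^{-1/2}$ and large $n$, a path between any two given vertices can be found with probability at least $0.9$ using at most $c^{CL}$ probes.*

PROPOSITION 3.2. *For fixed $c\in(1,2)$ and large $n$, we have $q(n,c/n)\le n^{16}2^{n/2}$.*

The main result applies to every pair of vertices, even adjacent ones.

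THEOREM 3.3 (Lower bound for oracle routing). *Let $p\ge1/n$ and $u\ne v$. Any algorithm making at most $Q$ probes finds a path from $u$ to $v$ with probability at most*
$$60p+18\,Q^2\,(30np)^{-\lfloor L/1800\rfloor}.$$

Near the percolation threshold we obtain the correct constant in the exponent.

THEOREM 3.4 (Lower bound near the threshold). *Fix $c\in(1,2)$, let $p=c/n$, and put*
$$\kappa(c):=(\log c)\Big(1+\log\frac1{\log c}\Big).$$
*Any algorithm making at most $Q$ probes finds a path from $\mathbf 0$ to $\mathbf 1$ with probability $O_c\big(n^{3/2}Q^2\,2^{-n}e^{\kappa(c)n}\big)$.*

Since $\kappa(c)\to0$ as $c\downarrow1$, Theorem 3.4, Proposition 3.2 and (2.1) show that $q(n,c/n)=2^{(1/2+o(1))n}$ when first $n\to\infty$ and then $c\downarrow1$. For general $p$ we have the following.

COROLLARY 3.5 (Order of the exponent). *Fix $\varepsilon>0$. Uniformly over $(1+\varepsilon)/n\le p\le n^{-1/2}$,*
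$$\log q(n,p)=\Theta_\varepsilon\Big(\frac{\log(np)}{np^2}\Big).$$

PROOF. Suppose that $L\ge1800$. Theorem 3.3 and (2.1) give
$$\log q\ge\frac L{7200}\log(30c)-O_\varepsilon(1).$$
The first term tends to infinity because $n=c^2L$. If $L<1800$, the trivial bound $q\ge n\ge c^2$ suffices.

For $c\ge c_0$ the upper bound is Proposition 3.1. For $c<c_0$, probing every edge gives $\log q\le2n=O_\varepsilon(L\log c)$. $\square$

REMARKS. For $p=n^{-\alpha}$ with $1/2<\alpha<1$, the oracle cost is
$$\exp\big(\Theta(n^{2\alpha-1}\log n)\big).$$
This answers the question in [5]. As in Proposition 2.2, "exponential" must be read as stretched exponential: the cost is $2^{\Omega(n)}$ only when $p=O(1/n)$. The lower bound also improves Proposition 2.2 for local algorithms, where the exponent was $n^\beta$ with $\beta<\alpha-1/2$.

An algorithm for one value of $p$ can be run at any larger value by discarding open edges at random. Hence, for $p\ge(1+\varepsilon)/n$, the cost is polynomial if and only if $p=\Omega(n^{-1/2})$.

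We do not determine the constant in the exponent, except in the limit $c\downarrow1$.

Part of the argument makes no use of the cube.

THEOREM 3.6 (Lower bound on any graph). *Consider percolation on a finite graph, and let $u,v$ be at distance at least $\ell\ge1$. Any algorithm making at most $Q$ probes finds a path from $u$ to $v$ with probability at most*
$$9Q^2\max_{x,y}\sum_{k=\ell}^{2\ell-1}p^kW_k(x,y).$$

For example, take a $\Delta$-regular graph on $N$ vertices whose nontrivial eigenvalues have modulus at most $\lambda$. Then $W_k(x,y)\le\Delta^k/N+\lambda^k$. Choosing $\ell=\lfloor\log N/(4\log\Delta)\rfloor$ shows that, for fixed $\Delta$ and fixed $p<1/\lambda$, routing between typical vertices needs $N^{\Omega(1)}$ probes.

The nonbipartite Ramanujan graphs of [11] have $\lambda\le2\sqrt{\Delta-1}$, and they have a giant open component once $p>1/(\Delta-1)$ [2]. For $\Delta\ge6$, they therefore also have a supercritical range in which oracle routing is hard.

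**4. Proofs of the path counts and of the upper bounds.**

PROOF OF PROPOSITION 2.3. A walk from $x$ ends at $y$ exactly when it uses $d$ specified coordinates an odd number of times and all others an even number of times. Thus
$$\sum_kW_k(x,y)\frac{t^k}{k!}=(\sinh t)^d(\cosh t)^{n-d}.$$
Keep only the $k$th term, set $t=k/n$, and use $k!\le e\sqrt k\,(k/e)^k$. $\square$

PROOF OF PROPOSITION 2.4. A path of length $k$ from $x$ is described by the word in $[n]^k$ listing the coordinates of its steps. The ends of a block differ in precisely those letters that occur in the block an odd number of times.

There are at most $4^k$ ways to bracket $k$ positions. Fix one, and consider the paths from $x$ to $y$ that it shows to be $r$-narrow. For a block $B$ put $w(B):=\min(|B|,r)$. If $|B|\ge2$, write $B'$ and $B''$ for its two parts.

Given such a path, pair off positions of its word, working upward from the single edges. At a block $B$, pair each unpaired position of $B'$ with the unpaired position of $B''$ carrying the same letter, if there is one. By induction, the positions of $B$ left unpaired carry its odd letters, once each. So there are at most $w(B)$ of them when $B$ is not the whole path. At the end there are $d$ unpaired positions and $j=(k-d)/2$ pairs.

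We count the pairings that can arise. Given the choices made below $B$, there are at most $(w(B')w(B''))^i/i!$ ways to form $i$ new pairs at $B$. By the multinomial theorem, the number of pairings is at most $S^j/j!$, where
$$S:=\sum_{|B|\ge2}w(B')w(B'').$$

To bound $S$, let $g(s):=2rs-s^2/2$. This function is increasing on $[0,2r]$ and satisfies $g(a)+g(b)-g(a+b)=ab$. Since $w(B)\le w(B')+w(B'')\le2r$,
$$w(B')w(B'')\le g(w(B'))+g(w(B''))-g(w(B)).$$
The sum over blocks telescopes, giving $S\le kg(1)\le2rk$. The number of pairings is therefore at most $(2rk)^j/j!\le r^je^{2k}$.

Given the pairing, there are at most $n^j$ choices of letters for the pairs and $d!$ for the unpaired positions. As $4e^2<30$, there are at most $30^k(nr)^jd!$ paths of length $k=d+2j$ from $x$ to $y$ that are $r$-narrow. Their total weight over all $j$ is at most
$$d!\,(30p)^d\sum_{j\ge0}(900\,np^2r)^j,$$
and $900\,np^2r=900\,r/L\le1/2$. $\square$

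We turn to Proposition 3.1. Let $K$ be a large absolute constant, let $c_0:=K^2$, and put $m:=\lceil KL\rceil$. Since $L\ge1$ and $c\ge K^2$, we have
$$pm\le1/2,\qquad m\le n/20,\qquad p\le1/K.$$
The next lemma follows the second moment argument of Angel and Benjamini [4] for $\alpha<1/2$. Here the number of steps is unbounded, and the steps may come in any order.

LEMMA 4.1. *Let $J\subset[n]$ with $N:=|J|\ge n/4$, and let $x,y$ be neighbors differing in a coordinate outside $J$. Call an $m$-set $Z\subset J$ shared if there are open paths of length $m$ from $x$ to $x+Z$ and from $y$ to $y+Z$. With probability $1-O(1/K)$ there are at least $2^m$ shared sets. All of them can be found with at most $c^{3m}$ probes.*

PROOF. The two paths lie in disjoint subcubes, so the two requirements are independent. Probing the ball of radius $m$ in each subcube costs at most $2m(en/m)^m\le c^{3m}$.

Let $X$ count the shared sets, and put $\tau_k:=k!\,p^k$. Suppose that a given shortest path from $x$ to $x+Z$ is open. If another one is open too, there is an open detour of some length $k\ge2$, edge-disjoint from the given path, between two of its vertices $k$ steps apart. This has conditional probability at most
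$$m\sum_{k=2}^m\tau_k\le2mp^2\sum_{k\ge0}(mp)^k\le2p.$$
The events that a specified shortest path is the only open one are disjoint. So some shortest path is open with probability at least $(1-2p)\tau_m$. Using $N-m\ge n/5$, we get
$$\mathbb EX\ge(1-2p)^2\binom Nm\tau_m^2\ge\frac12\Big(\frac m{5eL}\Big)^m\ge2^{m+1}.\tag{4.1}$$

Now let $|Z\cap Z'|=s$, and suppose that both $x+Z$ and $x+Z'$ are reached from $x$ by open paths of length $m$. Splitting at the last common vertex gives three edge-disjoint open paths, of lengths $j$, $m-j$ and $m-j$ for some $j\le s$. The probability of this is at most
$$\sum_j\binom sj\tau_j\tau_{m-j}^2=\tau_m^2\,\phi(s),\qquad\text{where }\ \phi(s):=\sum_{j=0}^m\frac{(s)_j}{p^j\,(m)_j^2}.$$
Hence
$$\mathbb EX^2\le(1-2p)^{-4}(\mathbb EX)^2\,\mathbb E\phi(s)^2,$$
where $s$ is now the size of the intersection of two independent uniform $m$-subsets of $J$.

We use three elementary facts, valid for $i\le j,k\le m$ and $t\ge0$:
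$$(s)_j(s)_k=\sum_i\binom ji\binom ki\,i!\,(s)_{j+k-i},\qquad\mathbb E(s)_t\le(m)_t^2\Big(\frac5n\Big)^t,\qquad(m)_{j+k-i}\le\frac{(m)_j(m)_k}{(m)_i}.$$
Together they give
$$\mathbb E\phi(s)^2\le\sum_{i=0}^m\frac{i!\,(5L)^i}{(m)_i^2}\Bigg[\sum_{j\ge i}\binom ji\Big(\frac5c\Big)^{j-i}\Bigg]^2.$$
The bracket equals $(1-5/c)^{-i-1}$. Also $i!\le(m)_i$ and $(m)_i\ge(m/e)^i$. Therefore
$$\mathbb E\phi(s)^2\le(1-5/c)^{-2}\sum_{i\ge0}\Big(\frac{5eL}{(1-5/c)^2\,m}\Big)^i=1+O(1/K).$$
Chebyshev's inequality and (4.1) finish the proof. $\square$

LEMMA 4.2. *Let $|J|\ge\lfloor n/2\rfloor$, and let $x+y=\{i\}$ with $i\notin J$. For large $n$, a path from $x$ to $y$ can be found with probability $1-O(1/K)$ by making $c^{O(L)}$ probes, all in the subcube through $x$ spanned by $J\cup\{i\}$.*

PROOF. Put $M:=\lceil K/p\rceil$. It is enough to find $M$ distinct sets $Z\subset J$ with open paths from $x$ to $x+Z$ and from $y$ to $y+Z$, without probing in direction $i$. We then probe the $M$ edges $\{x+Z,y+Z\}$, which are all closed with probability at most $e^{-K}$.

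If $2^m\ge M$, Lemma 4.1 provides the sets. Otherwise $m=O(\log n)$. Since $1/p=\sqrt{nL}\le\sqrt{nm}$, we then have $Mm\le n/8$ for large $n$.

In this case keep a list of sets, initially containing only $\varnothing$, and process its members in order of arrival. To process $Z$, apply Lemma 4.1 to $x+Z$ and $y+Z$, using only the coordinates of $J$ that belong to no listed set. If there are two shared sets $W_1$ and $W_2$, append $Z\cup W_1$ and $Z\cup W_2$ to the list. Stop when the list has at least $M$ members or none is unprocessed. At least $n/4$ coordinates are available at every step.

No edge is probed in two different steps. Indeed, the far end of an edge probed for $Z$ is $x+(Z\cup W)$ or $y+(Z\cup W)$, where $1\le|W|\le m$. Listed sets have sizes divisible by $m$, so $|Z\cup W|$ determines $|Z|$. When $Z$ is processed, all sets of its size are already listed, and $W$ avoids them all. Thus $Z\cup W$ determines $Z$. This also shows that the listed sets are distinct.

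Consequently each step fails with conditional probability at most $\eta=O(1/K)$. The number of unprocessed sets starts at 1, rises by 1 at a success and falls by 1 at a failure. It reaches zero with probability at most $\eta/(1-\eta)$.

In either case there are at most $M(c^{3m}+1)$ probes. This is $c^{O(L)}$, because $M\le2Kn$ and $n=c^2L\le c^{3L}$. $\square$

PROOF OF PROPOSITION 3.1. Split $[n]$ into nearly equal halves $I$ and $J$. Correct the coordinates in $I$ first and those in $J$ afterward. It suffices to join two vertices $u,v$ with $u+v\subset I$, with failure probability at most $0.05$.

Divide $u+v$ into two sequences of lengths $a$ and $b$, with $b\le a\le b+1$. Flipping an initial segment of each sequence embeds the grid $[0,a]\times[0,b]$ in the cube, with $u$ and $v$ at opposite corners. Run the procedure of Lemma 4.2 for every grid edge, and call the edge bad if it fails. This takes at most $n^2c^{O(L)}=c^{O(L)}$ probes. Each edge is bad with probability at most $\eta'=O(1/K)$. Vertex-disjoint grid edges use disjoint subcubes, so they are bad independently.

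If we fail to join $u$ to $v$, then some minimal cutset separating these corners consists of bad edges. Such a cutset with $k$ edges is crossed by a dual path starting on the left or top side of the grid. If $k\le b$, this path cannot reach the opposite side, so it starts within $k$ edges of $u$ or $v$. If $k>b$, the left and top sides together have at most $2k$ edges. Hence there are at most $2k3^{k-1}$ such cutsets.

Each cutset contains at least $k/4$ vertex-disjoint edges. The failure probability is therefore at most $\sum_{k\ge1}2k3^{k-1}(\eta')^{k/4}$, which is below $0.05$ for large $K$. $\square$

PROOF OF PROPOSITION 3.2. This is the standard birthday search. First explore the component of $\mathbf 0$ until it is exhausted or $n^2$ vertices have been seen. By Proposition 2.1, up to an event of probability $o(1)$, this deals with the case where $\mathbf 0\leftrightarrow\mathbf 1$ outside the largest component.

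Next, run $k=\lceil n2^{n/2}\rceil$ independent lazy random walks on the open graph from each of $\mathbf 0$ and $\mathbf 1$. Each walk takes $n^{13}$ steps, at a cost of at most $n$ probes per step. Suppose that both corners lie in the largest component and that the mixing bound holds. Each endpoint is then within $2^{-\Omega(n^2)}$ of the stationary law $\pi$ in total variation. So we may treat the endpoints as independent samples from $\pi$, with an error of $o(1)$.

Let $Y$ count the pairs of walks, one from each corner, that end at the same vertex. Put $\sigma:=\sum_x\pi(x)^2\ge2^{-n}$. Then $\mathbb EY=k^2\sigma$, and
$$\operatorname{Var}Y\le k^2\sigma+2k^3\sum_x\pi(x)^3\le k^2\sigma+2k^3\sigma^{3/2}.$$
Since $k^2\sigma\ge n^2$, we have $Y>0$ with probability tending to 1. The algorithm thus succeeds with probability $\mathbb P(\mathbf 0\leftrightarrow\mathbf 1)-o(1)$, which is enough by (2.1). $\square$

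**5. Proofs of the lower bounds.** All three proofs rest on the same two lemmas. The first is deterministic, and the second is the accounting step. Both hold on any finite graph, with distances measured in that graph.

DEFINITION 2 (Gaps). Suppose that the algorithm finds a path $\gamma$ from $u$ to $v$. Deleting $e_1,\ldots,e_t$ breaks $\gamma$ into subpaths. Those with at least one edge are the *gaps of $\gamma$ at time $t$*. A *gap* is a gap at some time $t\ge0$. In particular, $\gamma$ itself is a gap.

If $I$ is a gap and $e$ is the first of its edges to be probed, then $I$ is a concatenation $I'eI''$. Each of $I'$ and $I''$ is either a gap or a single vertex.

LEMMA 5.1 (Every solution has a rare gap). *Let $\gamma$ be a path found by the algorithm, and let $\ell,r\ge1$ be integers.*

(i) *If $|\gamma|\ge\ell$, then some gap has length between $\ell$ and $2\ell-1$.*

(ii) *Either $\gamma$ is $r$-narrow, or it has an $r$-narrow gap whose ends are at distance at least $r$.*

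PROOF. For (i), take a shortest gap $I=I'eI''$ among those of length at least $\ell$. Both $I'$ and $I''$ have length at most $\ell-1$, so $|I|\le2\ell-1$.

For (ii), suppose that $I$ is a gap, and that every gap properly contained in $I$ has its ends at distance less than $r$. We claim that $I$ is $r$-narrow. Bracket it as $(I'e)I''$, omitting parts without edges, and continue in the same way inside $I'$ and $I''$. Every block other than $I$ is a single edge, a gap properly contained in $I$, or such a gap extended by one edge. In each case its ends are within distance $r$, which proves the claim.

If some gap has its ends at distance at least $r$, apply the claim to a shortest such gap. If none does, apply it to $\gamma$. $\square$

LEMMA 5.2 (Accounting). *Let $\mathcal P$ be a fixed family of paths. Suppose that, for all vertices $x$ and $y$, the sum of $p^{|\gamma|}$ over the members of $\mathcal P$ with ends $x,y$ is at most $\theta$. Then an algorithm making at most $Q$ probes finds a path from $u$ to $v$ having a gap in $\mathcal P$ with probability at most $9Q^2\theta$.*

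PROOF. Let $V_t$ consist of $u$, $v$ and the endpoints of $e_1,\ldots,e_t$. Let $A(0)$ be the set of open members of $\mathcal P$ with ends $u,v$. For $t\ge1$, let $A(t)$ be the set of members of $\mathcal P$ that

(a) join an endpoint of $e_t$ to a vertex of $V_t$;

(b) contain none of $e_1,\ldots,e_t$;

(c) are open.

If there is no $t$th probe, let $A(t)$ be empty. The set $A(t)$ is the credit of probe $t$. The algorithm cannot evaluate it at time $t$, because (c) concerns only unprobed edges.

Suppose that a found path has a gap $I\in\mathcal P$, and let $t$ be the first time at which $I$ is a gap. If $t=0$, then $I\in A(0)$. Otherwise $I$ was created when $e_t$ split an earlier gap. One end of $I$ is then an endpoint of $e_t$. The other is an end of the earlier gap, and so lies in $V_t$. Conditions (b) and (c) hold as well, so $I\in A(t)$.

Conditions (a) and (b) are determined by $\mathcal F_t$. Given $\mathcal F_t$, a path $\gamma$ satisfying (b) is open with probability $p^{|\gamma|}$. There are at most $2(2t+2)$ choices of ends in (a). Hence
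$$\mathbb E\big(|A(t)|\mid\mathcal F_t\big)\le4(t+1)\theta,$$
wherever the algorithm has chosen to probe. Also $\mathbb E|A(0)|\le\theta$. The probability that some $A(t)$ is nonempty is therefore at most
$$\theta+\sum_{t=1}^Q4(t+1)\theta=(2Q^2+6Q+1)\theta\le9Q^2\theta.\qquad\square$$

PROOF OF THEOREM 3.3. Put $r:=\lfloor L/1800\rfloor$. The bound is trivial if $r=0$, so assume that $r\ge1$. The ends of an $r$-narrow path are at some distance $d$ with $1\le d\le2r$. For such $d$,
$$30pd\le\frac{pL}{30}=\frac1{30c}<1.$$
Using $d!\le d^{\,d-1}$, we see that the bound in Proposition 2.4 satisfies
$$2\,d!\,(30p)^d\le\min\big\{60p,\ 2(30c)^{-d}\big\}.\tag{5.1}$$

Suppose that the algorithm finds a path from $u$ to $v$, and apply Lemma 5.1(ii). In the first alternative there is an open $r$-narrow path from $u$ to $v$. By (5.1), this has probability at most $60p$.

In the second alternative, the path has a gap in the family $\mathcal P$ of $r$-narrow paths whose ends are at distance at least $r$. By (5.1), this family satisfies the hypothesis of Lemma 5.2 with $\theta=2(30c)^{-r}$. So the second alternative has probability at most $18Q^2(30c)^{-r}$. $\square$

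PROOF OF THEOREM 3.6. Every path from $u$ to $v$ has length at least $\ell$. Apply Lemma 5.1(i), and then Lemma 5.2 with $\mathcal P$ the family of all paths whose length is between $\ell$ and $2\ell-1$. $\square$

PROOF OF THEOREM 3.4. Define $T>0$ by $e^{-2T}=\log c$, and let $\ell:=\lceil Tn\rceil$. Note that $2T\log c+e^{-2T}=\kappa(c)$. For $\ell\le k\le2\ell-1$ and any $x,y$, Proposition 2.3 gives
$$p^kW_k(x,y)\le3\sqrt{2\ell}\;c^{2Tn+1}\,2^{-n}\exp(ne^{-2T})\le9\sqrt\ell\;2^{-n}e^{\kappa(c)n}.$$
Thus the paths with lengths in this range satisfy the hypothesis of Lemma 5.2 with
$$\theta:=9\,\ell^{3/2}\,2^{-n}e^{\kappa(c)n}.$$
By Lemmas 5.1(i) and 5.2, the probability of finding a path from $\mathbf 0$ to $\mathbf 1$ of length at least $\ell$ is at most $9Q^2\theta$.

For shorter paths, use Proposition 2.3 with $d=n$. The probability that any path from $\mathbf 0$ to $\mathbf 1$ of length less than $\ell$ is open is at most
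$$\sum_{k<\ell}3\sqrt k\,c^k\,2^{-n}\le3\,\ell^{3/2}c^{Tn}2^{-n}\le\theta.$$
The total is at most $10Q^2\theta$, as required. $\square$

REMARK. The factor $Q^2$ reflects a real advantage of oracle algorithms. A successful local algorithm finds a path whose edges were probed in order from $u$ to $v$. Every gap of that path ends at $v$, so in Lemma 5.2 the factor $9Q^2$ may be replaced by $2Q+1$. The last proof then shows that local routing needs $2^{(1-o(1))n}$ probes as $c\downarrow1$, whereas $2^{(1/2+o(1))n}$ oracle probes suffice by Proposition 3.2.
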